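\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\bS}{\mathbf S}
\newcommand{\bz}{\mathbf 0}
\newcommand{\I}{\mathcal I}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTB}{\mathrm{OPT}^{\mathrm B}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\TWIN}{\mathrm{TWIN}}
\newcommand{\SAMP}{\mathrm{SAMP}}

\title{Prior-Independent Revenue Maximization with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an ex post incentive compatible auction for interdependent values that makes no use of the signal distribution. It earns a constant fraction of the revenue of the best \emph{Bayesian} incentive compatible mechanism for that distribution, among those that are ex post individually rational and pay no subsidies. The guarantee holds for every matroid and for valuations that are submodular over signals, without single crossing. We assume that conditional value distributions are regular, and that the signals are symmetric and either affiliated or extendible to one more agent. Extendibility covers all conditionally i.i.d.\ signals. None of the three distributional assumptions can be dropped.
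\end{abstract}

\section{Introduction}

Bidders for a drilling right or a company hold pieces of information about the same asset. What one bidder knows predicts what the others know, and it also changes what the asset is worth to them. Myerson's theory of optimal auctions~\cite{M81} relies on independence and does not cover such markets. They are usually described by the model of Milgrom and Weber~\cite{MW82}:
\begin{itemize}
\item Agent $i$ privately observes a \emph{signal} $s_i$. The profile $\bs=(s_1,\dots,s_n)$ has a joint distribution $F$.
\item Her \emph{value} for being served is $v_i(\bs)$, where the function $v_i$ is public.
\end{itemize}

A seller who knows $F$ can typically extract the whole surplus by means of side bets~\cite{CM88}, at the cost of exposing the agents to large losses. Chawla, Fu and Karlin~\cite{CFK14} studied auctions that are ex post incentive compatible (IC) and ex post individually rational (IR). They showed that a randomized VCG auction with reserves is an $18$-approximation to the best such auction in matroid environments. Their auction needs a single-crossing condition and a concavity condition. Its reserves are computed from the distribution of each agent's value conditioned on \emph{every possible profile of the other signals}, which a seller is unlikely to know.

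They closed with three questions. Can the seller do without the prior? Can single crossing and the matroid constraint be relaxed? Can one approximate the larger revenue of Bayesian IC, ex post IR mechanisms?

\medskip
\parbox{0.95\textwidth}{We show that a single auction can dispense with the prior, dispense with single crossing, and approximate the Bayesian optimum.}
\medskip

We work with valuations that are submodular over signals (SOS)~\cite{EFFGK19}. This class contains all concave increasing functions of sums $\sum_j g_{ij}(s_j)$ with increasing $g_{ij}$. A symmetric distribution on $n$ signals is \emph{extendible} if it is the marginal of a symmetric distribution on $n+1$ signals.

\begin{theorem}\label{thm:main}
Consider $n\ge2$ agents with SOS valuations and a matroid feasibility constraint. The auction of Section~\ref{sec:auction} is ex post IC and ex post IR, and does not depend on $F$. Suppose that $F$ is symmetric, that it is affiliated or extendible, and that each agent's value is regular conditioned on the other signals. Then the auction earns at least $1/20$ of the optimal ex post revenue, and at least $1/44$ of the revenue of every Bayesian IC, ex post IR mechanism with nonnegative payments.
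\end{theorem}

Neither the valuations nor the matroid need be symmetric. For the signals, it is enough that each agent has one statistical twin; Section~\ref{sec:prelim} gives the exact assumptions. An example is the heavy-tailed density proportional to $(1+\sum_j s_j)^{-n-2}$, with arbitrary valuations $v_i=\sum_j\beta_{ij}s_j$, where $\beta_{ij}\ge0$ and $\beta_{ii}>0$.

\subsection{Correlated Private Values}

For i.i.d.\ regular values, a competitor's bid is a good reserve price because it is a fresh sample from the right distribution~\cite{BK96,DRY10}. Under correlation this reasoning is circular. The right distribution for agent $i$ is conditioned on $s_j$, so $s_j$ is not a sample from it. The conclusion can fail too. If one random agent has a high value and the rest have value zero, then the distribution is symmetric and conditionally regular, but competing bids are useless.

This example cannot be extended to another agent, and we show that \emph{one} additional agent rules out every such obstruction. Suppose that agent $i$ probably has a high signal, given the others. Then so does the additional agent, and so the two are often high together. By symmetry, two of the actual agents are often high together. The additional agent appears only in the proof. The resulting inequality (Lemma~\ref{lem:twin}) also holds under affiliation, and it is all that we need in place of independence.

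One consequence is that, for symmetric private values under our assumptions, the second-price auction with no reserve is a $22$-approximation to the Bayesian optimum (Theorem~\ref{thm:supply}).

\subsection{General Interdependent Settings}

An SOS value is at most the sum of two parts: the value generated by the agent's own signal alone, and the value generated by the other signals alone. We rank agents by the first part. This ranking is monotone without single crossing, and it reduces the analysis to pricing single agents. The second part is known to the seller and can be collected by the random sampling method of Eden et al.~\cite{EFFGK19}.

The Bayesian benchmark needs a further idea. Fu, Liaw, Lu and Tang~\cite{FLLT18} bound it for private values by letting an agent report a uniformly random fraction of her value. With interdependence she cannot do this, since she does not know her value. We let her shade the first part of her value instead. We show that this one deviation is at least as profitable as the one she would have used, \emph{simultaneously for all signals of the others}.

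These arguments do not use symmetry. They also give the following result for a seller who knows the prior.

\begin{theorem}\label{thm:known}
For SOS valuations, a matroid constraint and an arbitrary known $F$, the better of a lookahead auction and a random sampling auction is a $6$-approximation to the optimal ex post revenue. If the conditional value distributions are regular, it is a $12.5$-approximation to the optimal revenue of Bayesian IC, ex post IR mechanisms with nonnegative payments.
\end{theorem}

\subsection{Further Results}

Chawla et al.\ also asked whether VCG with $k/2$ units approximates the optimal $k$-unit auction for symmetric agents with regular conditional distributions. Appendix~\ref{app:supply} shows that the answer is no in general, even for i.i.d.\ signals and linear valuations. Under our assumptions and single crossing, it is yes for even $k$ with $4\le k<n/3$. Appendix~\ref{app:dc} extends Theorem~\ref{thm:main} to every downward-closed constraint, with a logarithmic loss. Appendix~\ref{app:need} shows that each distributional assumption is needed.

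\subsection{Other Related Work}

\paragraph{Prior independence.}
The closest result is due to Roughgarden and Talgam-Cohen~\cite{RT16}, who introduced the reuse of one agent's signal as a reserve for another. Their guarantee for interdependent values is against the ex post optimum. It assumes affiliation, symmetric valuations, single crossing and a monotone hazard rate condition, which excludes heavy tails. Their remaining conditions on valuations differ from ours. Gkatzelis et al.~\cite{GPPS21} give prior-free auctions whose ratios depend on the numbers of signal levels and of groups of agents.

\paragraph{Revenue with a known prior.}
Lookahead auctions are due to Ronen~\cite{R01}. They were carried to interdependent values by Li~\cite{Li13} and Chawla et al.~\cite{CFK14}. For a single item, a constant approximation to the ex post optimum without single crossing follows from~\cite{EFFG18,EFFGK19}. Theorem~\ref{thm:known} covers all matroids and the Bayesian benchmark. For recent results on welfare, see Feldman~\cite{F26}.

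\paragraph{Bayesian versus ex post revenue.}
For one item and conditionally regular private values, Fu et al.~\cite{FLLT18} bound the gap by $5$. They show that it is unbounded if either regularity or nonnegativity of payments is dropped. Our proof builds on their choice of Lagrange multipliers. For private values it gives $4.5$ in every matroid.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Environments.}
The seller may serve any set in a downward-closed family $\I\subseteq2^{[n]}$. Except in Section~\ref{sec:upper} and Appendix~\ref{app:dc}, $\I$ is a matroid.

\paragraph{Signals and valuations.}
Signals lie in a common real interval with least element $0$. The random profile is $\bS\sim F$. Values are nonnegative and have finite means. We always assume:
\begin{itemize}
\item[(A.1)] Each $v_i$ is continuous, nondecreasing in every signal, and strictly increasing in $s_i$.
\item[(A.2)] (SOS) For all $i,j$ and $t<t'$, the difference $v_i(t',\bs_{-j})-v_i(t,\bs_{-j})$ is nonincreasing in $\bs_{-j}$.
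\end{itemize}
Define the \emph{weight} and the \emph{floor} of agent $i$ by
\[
u_i(t)=v_i(t,\bz_{-i})-v_i(\bz),\qquad \ell_i(\bs_{-i})=v_i(0,\bs_{-i}).
\]
The assumptions give, for $t<t'$,
\begin{equation}\label{eq:split}
v_i(t',\bs_{-i})-v_i(t,\bs_{-i})\le u_i(t')-u_i(t),
\qquad
\max\{u_i,\ell_i\}\le v_i\le u_i+\ell_i .
\end{equation}
In particular $dv_i(\cdot,\bs_{-i})\le du_i$ as Stieltjes measures. We write $v(T)=\sum_{i\in T}v_i(\bs)$, and similarly $u(T)$ and $\ell(T)$. Values are \emph{private} if $v_i=s_i$.

\paragraph{Distributions.}
A nonnegative random variable $V$ with $H(w)=\Pr[V\ge w]$ is \emph{regular} if $1/H:[0,\infty)\to[1,\infty]$ is convex. For a smooth density, this is the usual condition that virtual values are nondecreasing. The definition also allows an atom at the top of the support. The following assumptions are used only where stated.
\begin{itemize}
\item[(A.3)] For each $i$ and almost every $\bs_{-i}$, the value $v_i(\bS)$ is regular conditioned on $\bS_{-i}=\bs_{-i}$.
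\item[(A.4)] The seller knows a permutation $\pi$ of the agents, with no fixed points, such that the following holds for each $i$ and her \emph{twin} $j=\pi(i)$. Exchanging $S_i$ and $S_j$ preserves $F$, and either
\begin{itemize}
\item[(a)] $\Pr[S_i\ge t\mid \bS_{-i}=\bs_{-i}]$ is nondecreasing in $s_j$ for every $t$; or
\item[(b)] on some extension of the probability space there is a variable $S'$ such that $(S_i,S_j,S')$ is exchangeable conditioned on $\bS_{-ij}$.
\end{itemize}
\end{itemize}
Affiliation implies (a)~\cite{MW82}, and extendibility implies (b). So the distributions of Theorem~\ref{thm:main} satisfy (A.4) with $\pi(i)=i+1$, taken cyclically.

\paragraph{Mechanisms and benchmarks.}
A mechanism maps each reported profile to a lottery over $\I$, with marginals $x_i$, and to expected payments $p_i$. All maps are measurable. When the others are truthful, agent $i$ has utility $v_i(\bs)x_i(t,\bs_{-i})-p_i(t,\bs_{-i})$ from reporting $t$. The mechanism is
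\begin{itemize}
\item \emph{ex post IC} if $t=s_i$ maximizes this utility at every $\bs$;
\item \emph{Bayesian IC} if $t=s_i$ maximizes its expectation conditioned on $S_i=s_i$;
\item \emph{ex post IR} if $p_i\le v_ix_i$ at every profile.
\end{itemize}
Let $\OPT$ be the supremum of the expected revenue over ex post IC, ex post IR mechanisms. Let $\OPTB$ be the supremum over Bayesian IC mechanisms with $0\le p_i\le v_ix_i$ at every profile.

\paragraph{Threshold and lookahead auctions.}
A rule $W(\bs)\in\I$ is \emph{monotone} if an agent in $W$ stays in $W$ when her signal rises. Its \emph{threshold auction} serves each $i\in W$ at price $v_i(\tau_i,\bs_{-i})$, where $\tau_i=\inf\{t:i\in W(t,\bs_{-i})\}$. This auction is ex post IC and IR, since each agent in effect faces a price set by the others' reports.

We use the following notation whenever $W$, $i$ and $\bs_{-i}$ are fixed. Probabilities are conditioned on $\bs_{-i}$, and
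\[
V=v_i(S_i,\bs_{-i}),\qquad H(w)=\Pr[V\ge w],\qquad \rho(w)=wH(w).
\]
Let $J$ be the set of reals $w$ such that $w\ge v_i(t,\bs_{-i})$ for some $t$ with $i\in W(t,\bs_{-i})$. Then $i\in W$ exactly when $V\in J$, and her threshold price is $w_0=\inf J$. Put
\[
R=R_i(\bs_{-i})=\sup_{w\in J}\rho(w),\qquad \LA=\sum_i\E[R_i(\bS_{-i})],
\]
with $R=0$ if $J$ is empty. If $J$ is nonempty, then $\Pr[V\in J]=\sup_{w\in J}H(w)$, and so
\begin{equation}\label{eq:R}
R=\sup_{w\ge0}\,w\Pr[V\ge w,\ V\in J].
\end{equation}
This supremum is attained at some $w\ge w_0$, because the function is upper semicontinuous, nondecreasing up to $w_0$, and tends to zero. The \emph{lookahead auction} offers this price to each $i\in W$. It is ex post IC and IR and earns $\LA$.

\section{Upper bounds on the optimal revenue}\label{sec:upper}

Fix any downward-closed $\I$ and any monotone rule $W$. Let
\[
L=\E\big[\max\{v(T):T\in\I,\ T\cap W=\emptyset\}\big]
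\]
be the welfare available from the agents that $W$ rejects.

\begin{theorem}\label{thm:upper}
For every $F$, we have $\OPT\le\LA+L$. Under (A.3), we have $\OPTB\le\frac52\LA+2L$.
\end{theorem}

The first bound is the argument of~\cite{R01,CFK14}. The second uses a lemma about one regular variable, whose proof we postpone.

\begin{lemma}\label{lem:one}
Let $V$ be regular with finite mean. Let $J\subseteq[0,\infty)$ be a nonempty upward-closed set, and put $w_0=\inf J$ and $R=\sup_J\rho$. For measurable functions $0\le a\le x\le1$,
\[
\Phi:=\E\Big[(2x(V)-a(V))V\,\one_{V\in J}\Big]
-2\,\E\Big[\frac{\one_{V>w_0}}{V}\int_{w_0}^{V}\big(Vx(w)-wa(w)\big)\,dw\Big]\le\frac52R .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every mechanism satisfies
\begin{equation}\label{eq:losers}
\sum_i\E[v_ix_i\one_{i\notin W}]\le L .
\end{equation}
Consider an ex post IC and IR mechanism, and fix $i$ and $\bs_{-i}$. By the payment identity~\cite{M81}, agent $i$ pays at most what she would pay under some lottery over posted prices. By \eqref{eq:R}, the mechanism collects at most $\LA$ in expectation from members of $W$. By \eqref{eq:losers}, it collects at most $L$ from the rest. This is the first bound.

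Now consider a Bayesian IC mechanism with $0\le p_i\le v_ix_i$. Let agent $i$ deviate as follows. She draws $\xi$ uniformly from $[0,1]$ and reports the signal $t$ with $u_i(t)=\xi u_i(s_i)$. This strategy uses only her own signal. Let $D_i(\bs)$ be its utility at $\bs$, averaged over $\xi$. Bayesian IC gives $\E[v_ix_i-p_i-D_i]\ge0$, and hence
\begin{equation}\label{eq:lagr}
\E[p_i]\le\E[2v_ix_i-p_i-2D_i].
\end{equation}

We bound the right side conditioned on $\bs_{-i}$. Index a report $t$ by $w=v_i(t,\bs_{-i})$. Write its allocation as $x(w)$ and its payment as $wa(w)$, where $0\le a\le x\le1$. Set both functions to zero outside the range of $w$. A report with $w\le V$ gives utility $Vx(w)-wa(w)\ge0$, so $D_i\ge0$.

If $V>w_0$, then $s_i>0$, and the report $t$ has law $du_i(t)/u_i(s_i)$ on $[0,s_i]$. By \eqref{eq:split}, this measure is at least $dv_i(t,\bs_{-i})/V$. As the utilities are nonnegative,
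\[
D_i\ge\frac1V\int_{w_0}^V\big(Vx(w)-wa(w)\big)\,dw .
\]
By Lemma~\ref{lem:one}, the conditional expectation of $2v_ix_i-p_i-2D_i$ is therefore at most
\[
\tfrac52R_i(\bs_{-i})+2\,\E[v_ix_i\one_{i\notin W}\mid\bs_{-i}].
\]
If $J$ is empty, the same bound follows from $D_i\ge0$. Take expectations, sum over $i$, and apply \eqref{eq:losers} and \eqref{eq:lagr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $h\le\infty$ be the top of the support of $V$, and set $\rho(\infty)=0$. If $w_0\ge h$, then only an atom at $h\in J$ can contribute, and $\Phi\le2R$. So assume $w_0<h$. The function $1/H$ is finite, convex and nondecreasing on $[0,h)$. Hence $V$ has a density $f$ on $[0,h)$, with possibly an atom at $h$, and $\rho'=H-wf$ almost everywhere on $(0,h)$.

Put $\kappa(w)=\E[(1-w/V)\one_{V>w}]$. By Fubini's theorem, the second expectation in $\Phi$ equals $\int_{w_0}^h((x-a)H+a\kappa)\,dw$. Therefore
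\begin{align}
\Phi&\le2\rho(h)+\int_{w_0}^h\Big((2x-a)(wf-H)+a(H-2\kappa)\Big)dw\notag\\
&\le2\Big(\rho(h)+\int_{w_0}^h(-\rho')^+\,dw\Big)+\int_{w_0}^\infty(H-2\kappa)^+\,dw.\label{eq:two}
\end{align}

For $c>0$, the set $\{w:\rho(w)\ge c\}=\{w:c/H(w)\le w\}$ is an interval. Let $\Delta(w)=\sup_{w'\ge w}\rho(w')$. This function is nonincreasing, and $\Delta\le R$ on $(w_0,\infty)$. For $w<w'$ we have
\begin{equation}\label{eq:drop}
(\rho(w)-\rho(w'))^+\le\Delta(w)-\Delta(w').
\end{equation}
Indeed, if $\rho(w')<\rho(w)$, the interval property forces $\Delta(w')=\rho(w')$. It follows that $(-\rho')^+\le-\Delta'$ almost everywhere, so $\int_{w_0}^h(-\rho')^+\le R-\rho(h)$. The first term of \eqref{eq:two} is thus at most $2R$.

For the second term, note that $\kappa(w)=\int_0^1H(w/\xi)\,d\xi$. Hence
\[
H(w)-2\kappa(w)=\frac1w\int_0^12\xi\big(\rho(w)-\rho(w/\xi)\big)\,d\xi .
\]
For $w_0<\alpha<\beta<\infty$,
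\[
\int_\alpha^\beta\big(\Delta(w)-\Delta(w/\xi)\big)\frac{dw}w
=\int_\alpha^{\alpha/\xi}\Delta(w)\frac{dw}w-\int_\beta^{\beta/\xi}\Delta(w)\frac{dw}w
\le R\ln\frac1\xi .
\]
Let $\alpha\downarrow w_0$ and $\beta\uparrow\infty$, and use \eqref{eq:drop}. The second term of \eqref{eq:two} is at most $R\int_0^12\xi\ln(1/\xi)\,d\xi=R/2$.
\end{proof}

\section{The prior-independent auction}\label{sec:auction}

From now on, $W$ is the basis chosen by the greedy algorithm when agents are ordered by decreasing weight $u_i(s_i)$, with ties broken by index. Thus $i\in W$ exactly when her predecessors do not span her. An agent's signal affects only her own weight, so $W$ is monotone.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
Collect the signals and run one of three auctions.
\begin{enumerate}
\item \emph{VCG on weights}, with probability $1/2$. Serve each $i\in W$ at price $v_i(\tau_i,\bs_{-i})$.
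\item \emph{Twin reserves}, with probability $3/10$. Serve each $i\in W$ who has $s_i\ge s_{\pi(i)}$, at price $v_i(\max\{\tau_i,s_{\pi(i)}\},\bs_{-i})$.
\item \emph{Sampling}, with probability $1/5$. Split the agents into $A$ and $B$ by independent fair coins. Serve a feasible $T\subseteq B$ that maximizes $\sum_{i\in T}v_i(\bs_A,\bz_B)$, breaking ties by a fixed rule. Charge each $i\in T$ her floor $\ell_i(\bs_{-i})$.
\end{enumerate}}}
\medskip

For every outcome of the coins, this is the threshold auction of a monotone rule. It is therefore ex post IC and IR. Let $\VCG$, $\TWIN$ and $\SAMP$ be the expected revenues of the three auctions, each run on its own.

\subsection{One pair of agents}

Write $G_i(t\mid\bs_{-i})=\Pr[S_i\ge t\mid\bS_{-i}=\bs_{-i}]$, and let
\[
\gamma=\int_0^1\frac{1-z}{1+z}\,dz=2\ln2-1>\frac1{2.59}.
\]
The first lemma says that if the threshold price earns much less than $R_i$, then agent $i$ probably lies well above her threshold. The second says that she and her twin are then often high together.

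\begin{lemma}\label{lem:price}
Under (A.3), for almost every $\bs_{-i}$ with $J\neq\emptyset$,
\[
\gamma R_i(\bs_{-i})\le w_0\Pr[V\in J]+\int_{\{t\,:\,i\in W(t,\bs_{-i})\}}\big(2G_i(t\mid\bs_{-i})-1\big)^+du_i(t).
\]
\end{lemma}

\begin{proof}
Assume $R>0$. Let $w'\in J$ have $\rho(w')>0$. Since $1/H$ is convex and $H(0)=1$,
\[
1/H(w)\le1+w/\rho(w')\qquad\text{for }0\le w\le w'.
\]
Letting $w$ tend to $w_0$ within $J$ gives $1/\Pr[V\in J]\le1+w_0/\rho(w')$. Now let $\rho(w')$ tend to $R$. As $w'\ge\rho(w')$, we obtain
\[
\Pr[V\in J]\ge\frac R{R+w_0},\qquad H(w)\ge\frac R{R+w}\quad\text{for }w<R .
\]
The first term in the lemma is therefore at least
\[
\frac{Rw_0}{R+w_0}=\int_0^{w_0}\frac{R^2}{(R+w)^2}\,dw\ge\int_0^{w_0}\Big(\frac{R-w}{R+w}\Big)^+dw .
\]
We have $G_i(t\mid\bs_{-i})=H(v_i(t,\bs_{-i}))$, and $H$ vanishes above the range of $v_i(\cdot,\bs_{-i})$. So by \eqref{eq:split}, the second term is at least
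\[
\int_{w_0}^\infty(2H(w)-1)^+dw\ge\int_{w_0}^\infty\Big(\frac{R-w}{R+w}\Big)^+dw .
\]
The two lower bounds sum to $\gamma R$.
\end{proof}

\begin{lemma}\label{lem:twin}
Under (A.4), for $j=\pi(i)$ and every $t$, almost surely
\[
\E\big[(2G_i(t\mid\bS_{-i})-1)^+\,\big|\,\bS_{-ij}\big]\le\Pr[S_i\ge t,\ S_j\ge t\mid\bS_{-ij}].
\]
\end{lemma}

\begin{proof}
Condition on $\bS_{-ij}$ throughout, and put $g(y)=\Pr[S_i\ge t\mid S_j=y]$.

In case (b), given $S_j$, each of the events $S_i\ge t$ and $S'\ge t$ has probability $g(S_j)$. Their intersection has probability at least $(2g(S_j)-1)^+$. Take expectations, and note that $(S_i,S')$ has the same law as $(S_i,S_j)$.

In case (a), the sets of signals $Y=\{y:g(y)>1/2\}$ and $Z=\{y:y\ge t\}$ are upward closed, so one contains the other. The left side of the lemma equals
\[
2\Pr[S_i\in Z,\ S_j\in Y]-\Pr[S_j\in Y].
\]
If $Y\subseteq Z$, this is at most $\Pr[S_i\in Z,S_j\in Y]\le\Pr[S_i\in Z,S_j\in Z]$. If $Z\subseteq Y$, consider the events $\{S_i\in Z,S_j\in Y\}$ and $\{S_i\in Y,S_j\in Z\}$. They have equal probability, both lie in $\{S_j\in Y\}$, and their intersection is $\{S_i\in Z,S_j\in Z\}$. Inclusion--exclusion gives the claim.
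\end{proof}

\subsection{Matroid setting}

Two lemmas bound the two terms of Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:L}
For every $F$, we have $L\le\VCG+4\,\SAMP$.
\end{lemma}

\begin{lemma}\label{lem:LA}
Under (A.3) and (A.4), we have $\gamma\,\LA\le3\,\VCG+2\,\TWIN$.
\end{lemma}

We first deduce the main results from them.

\begin{theorem}[Theorem~\ref{thm:main}, in general form]
Under (A.1)--(A.4), in every matroid environment, the auction above earns at least $\OPT/20$ and at least $\OPTB/44$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:LA} gives $\LA\le7.77\,\VCG+5.18\,\TWIN$. With Theorem~\ref{thm:upper} and Lemma~\ref{lem:L}, this yields
\begin{align*}
\OPT&\le8.77\,\VCG+5.18\,\TWIN+4\,\SAMP,\\
\OPTB&\le21.43\,\VCG+12.95\,\TWIN+8\,\SAMP.
\end{align*}
The auction earns $0.5\,\VCG+0.3\,\TWIN+0.2\,\SAMP$. Compare coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
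By \eqref{eq:R}, $\VCG\le\LA$. So Theorem~\ref{thm:upper} and Lemma~\ref{lem:L} give $\OPT\le2\,\LA+4\,\SAMP$. Under (A.3) they also give $\OPTB\le4.5\,\LA+8\,\SAMP$. For private values, $\SAMP=0$.
\end{proof}

We turn to the lemmas. For $j\in W$, let $c_j=u_j(\tau_j)$. By \eqref{eq:split}, $\E[\sum_{j\in W}c_j]\le\VCG$. We will use the following fact twice:
\begin{equation}\label{eq:span}
\text{if $j\in W$ is spanned by other agents of weight at least $z$, then $c_j\ge z$.}
\end{equation}
It holds because, at any weight below $z$, all of those agents would precede $j$.

\begin{proof}[Proof of Lemma~\ref{lem:L}]
Fix $\bs$ and a feasible $T$ disjoint from $W$. We have $v(T)\le u(T)+\ell(T)$.

The bound on $u(T)$ is a standard property of VCG on matroids; see~\cite{CFK14}. For $z>0$, let $E_z$ be the set of agents of weight at least $z$. Then $W\cap E_z$ is a basis of $E_z$. Use its elements to extend $T\cap E_z$ to another basis of $E_z$. Exactly $|T\cap E_z|$ elements of $W\cap E_z$ are left out, and each has $c_j\ge z$ by \eqref{eq:span}. Integrating over $z$ gives $u(T)\le\sum_{j\in W}c_j$.

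The bound on $\ell(T)$ is the sampling argument of~\cite{EFFGK19}. Given $i\in B$, the sets $A$ and $A'=B\setminus\{i\}$ have the same distribution. By (A.2),
\[
v_i(\bs_A,\bz_{-A})+v_i(\bs_{A'},\bz_{-A'})\ge\ell_i(\bs_{-i}).
\]
Hence $\E[v_i(\bs_A,\bz_B)\one_{i\in B}]\ge\ell_i/4$. The set $T\cap B$ is a candidate in the sampling auction, and each winner pays at least $v_i(\bs_A,\bz_B)$. So that auction earns at least $\ell(T)/4$ in expectation at $\bs$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LA}]
We cannot combine Lemmas~\ref{lem:price} and~\ref{lem:twin} directly, because agent $i$'s threshold depends on her twin's signal. So let $j=\pi(i)$, and let $K_i$ be the set of signals at which the greedy algorithm selects $i$ when $j$ is deleted. This set is upward closed and depends only on $\bs_{-ij}$. It contains every $t$ with $i\in W(t,\bs_{-i})$.

Enlarge the domain of integration in Lemma~\ref{lem:price} to $K_i$. Take expectations conditioned on $\bS_{-ij}$ and apply Lemma~\ref{lem:twin}. Averaging and summing over $i$ gives
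\begin{equation}\label{eq:pairs}
\gamma\,\LA\le\VCG+\sum_i\int\Pr\big[S_i\ge t,\ S_{\pi(i)}\ge t,\ t\in K_i\big]\,du_i(t).
\end{equation}
Exchanging $S_i$ and $S_j$ preserves both $F$ and $K_i$. So the $i$th integral is at most
\[
2\int\Pr[S_i\ge S_j\ge t,\ t\in K_i]\,du_i(t)\le2\,\E\big[u_i(S_j)\one\{S_i\ge S_j,\ S_i\in K_i\}\big].
\]
It remains to show that these last expectations sum to at most $\TWIN+\VCG$. Fix $\bs$, and consider an agent $i$ with $s_i\ge s_j$ and $s_i\in K_i$.

If $i\in W$, she pays at least $u_i(s_j)$ in the twin auction.

If $i\notin W$, let $P$ be the set of her predecessors. Then $P$ spans $i$, but $P\setminus\{j\}$ does not. Thus $j\in P$, and $P\setminus\{j\}$ does not span $j$. All predecessors of $j$ lie in $P\setminus\{j\}$, so $j\in W$. By the exchange property, $(P\setminus\{j\})\cup\{i\}$ spans $j$. Now \eqref{eq:span} gives $c_j\ge u_i(s_i)\ge u_i(s_j)$. We charge agent $i$'s term to $c_j$. Since $\pi$ is a permutation, each $c_j$ is charged at most once.
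\end{proof}

\begin{remark}
The result also holds, with a larger constant, for continuous valuations in the class of~\cite{CFK14}. These satisfy \eqref{eq:split} and single crossing, but need not be SOS. Beyond \eqref{eq:split}, we used SOS only to collect the floors. Replace the sampling auction by their randomized generalized VCG auction, run without reserves.

Let $W^*$ be the feasible set of maximum value, $q_i$ its generalized VCG prices, and $W'$ the best feasible set disjoint from it. Let $T'$ be the set of winners outside $W^*$. The auction earns at least $\E[\frac12q(W^*)+\ell(T')]$. The proof of Theorem~4.5 in~\cite{CFK14} shows that $\E[v(W')]\le8\E[v(T')]$ and $v(T')\le\ell(T')+q(W^*)$. Every feasible $T$ has $\ell(T)\le q(W^*)+v(W')$. So the auction earns at least $\frac1{18}\E[\max_{T\in\I}\ell(T)]$. Reweighting the lottery gives a $71$-approximation to $\OPTB$.
\end{remark}

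\section{Conclusions and discussion}

Under our assumptions, full knowledge of the correlation and the freedom to rely on the agents' beliefs are together worth only a constant factor. Several questions remain.

\begin{itemize}
\item \emph{The right constants.} We have no reason to think that $20$ and $44$ are tight. What is the exact guarantee of the second-price auction for extendible, conditionally regular private values?
\item \emph{Beyond matroids.} Theorem~\ref{thm:upper} holds for all downward-closed constraints, but our auction for them loses a logarithmic factor. We do not know whether that loss is necessary.
\item \emph{Complementary signals.} Our proofs rely on \eqref{eq:split}, which fails when the others' signals make an agent more sensitive to her own. Is a constant prior-independent approximation possible for all symmetric single-crossing valuations?
\end{itemize}

\appendix

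\section{Limiting the Supply}\label{app:supply}

With i.i.d.\ regular private values, withholding units can replace reserve prices~\cite{RTY12}. Here we take up the question of~\cite{CFK14} about interdependent values.

Let $F$ and the valuations be invariant under relabeling the agents. Assume single crossing: if $v_i\ge v_j$ at a profile, then $v_i>v_j$ after $s_i$ increases. Values are then ordered as the signals are, and all agents have the same weight function $u$. So generalized VCG with $r$ units is our VCG on weights for the $r$-uniform matroid. Write $\VCG_r$ for its revenue, and $\OPTB_k$ for the Bayesian optimum with $k$ units.

\begin{theorem}\label{thm:supply}
In this setting, assume (A.1)--(A.4).
\begin{enumerate}
\item Suppose that $1\le r\le(n-1)/6$, and that either $r\ge2$ or values are private. Then $\OPTB_k\le(48+4k/r)\VCG_r$ for every $k$.
\item If values are private, then $\OPTB_1\le22\,\VCG_1$ for every $n\ge2$.
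\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ consist of the $r$ highest agents. Let $N_t$ count the signals that are at least $t$, and let $S_{(m)}$ be the $m$th highest signal. If $t\in K_i$, then at most $r-1$ agents other than $i$ and $\pi(i)$ have signals above $t$. Signals equal to $t$ can be ignored, because $du$ has no atoms. By symmetry, the sum in \eqref{eq:pairs} is at most
\[
\int\E\Big[\frac{N_t(N_t-1)}{n-1}\one_{N_t\le r+1}\Big]du(t)\le\frac2{n-1}\sum_{m=1}^r\E[m\,u(S_{(m+1)})]\le\frac2{n-1}\sum_{m=1}^r\VCG_m .
\]
For $r=1$ this gives $\gamma\,\LA\le3\,\VCG_1$. With private values and one unit, $L=\VCG_1$. Part~2 follows from Theorem~\ref{thm:upper}.

For part~1, we may assume $k\ge r$: the bound on $\OPTB$ in Theorem~\ref{thm:upper} never uses the feasibility of $W$, so the argument below applies unchanged to smaller $k$. For $m\le r$, the $m$-unit auction posts prices only to members of $W$, so $\VCG_m\le\LA$ by \eqref{eq:R}. Hence $\gamma\,\LA\le\VCG_r+\LA/3$, and $\LA\le19\,\VCG_r$.

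It remains to show that $L\le(2k/r)\VCG_r$. With private values, each loser's value is at most the price of a unit, which suffices. Otherwise $r\ge2$. Take a loser $j$ and distinct winners $a,b$, and put $\tau=s_{(r+1)}\ge s_j$. By SOS and the ordering of values,
\[
v_j(\bs)\le v_j(\tau,\bs_{-a})+v_j(\tau,\bs_{-b})\le v_a(\tau,\bs_{-a})+v_b(\tau,\bs_{-b}).
\]
The right side is the sum of the payments of $a$ and $b$. Averaging over pairs, $v_j(\bs)$ is at most $2/r$ times the total payment.
\end{proof}

Symmetry and regularity alone are not enough, as two examples show.

First, give one random agent a private value uniform on $[c,2c]$, where $c>1$. Give the others independent values uniform on $[0,1]$. All conditional distributions are uniform. Yet $\VCG_r\le r$, while posting the price $c$ earns $c$. So (A.4) cannot be replaced by symmetry alone, for any $k$.

Second, let $v_i=s_i+\frac12\sum_{j\ne i}s_j$. Let the signals be i.i.d.\ on $[0,h]$, with $\Pr[S_i\ge t]=1/(1+t)$ there. All of (A.1)--(A.4) hold. We have
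\[
\VCG_1\le n\,\E[S_{(2)}]\le n\binom n2\int_0^\infty\frac{dt}{(1+t)^2}\le n^3 .
\]
Selling to agent~1 at her floor earns at least $\frac12\ln(1+h)$, which is unbounded in $h$. So halving the supply fails for $k=2$, even with independent signals.

\section{Downward-Closed Environments}\label{app:dc}

\begin{theorem}
Let $\I$ be downward closed, with largest feasible set of size $d\ge1$. There is an ex post IC and IR auction, independent of $F$, that is an $O(1+\log d)$-approximation to $\OPTB$ under (A.1)--(A.4).
\end{theorem}

\begin{proof}
Call an agent \emph{eligible} if she belongs to a feasible set. Define $W$, $\VCG$ and $\TWIN$ using the matroid of feasible sets of size at most one. Lemma~\ref{lem:LA} bounds $\LA$. Run the sampling auction on $\I$ itself; its analysis used only downward closure. Then $L\le\E[U]+4\,\SAMP$, where $U$ is the largest weight of a feasible set disjoint from $W$. If only one agent is eligible, then $U=0$. Otherwise we collect $U$ with a random geometric price, in the style of~\cite{BBM08}.

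Split the eligible agents into $A$ and $B$ by fair coins. Draw $k$ uniformly from $\{0,\dots,K\}$, where $K=\lceil\log_2d\rceil$. Put $q=2^{-k}\max_{j\in A}u_j$, with $q=0$ if $A$ is empty. Serve a largest feasible subset of $\{i\in B:u_i\ge q\}$, breaking ties by a fixed order. This rule is monotone, and each winner's threshold price is at least $q$.

Fix $\bs$, and let $m$ be the weight of the second eligible agent in the greedy order. With probability $1/4$, the first eligible agent is in $B$ and the second is in $A$. In that event $q=2^{-k}m$. Take a set attaining $U$, and remove the second agent and all agents of weight below $m/d$. At least $U-2m$ weight remains. Each remaining agent is in $B$ with conditional probability $1/2$, and has $u_i/2\le q\le u_i$ for some $k$. The expected revenue is therefore at least $(U-2m)/(16(K+1))$.

Since $\E[m]\le\VCG$, Theorem~\ref{thm:upper} shows that a uniform lottery over the four auctions has the stated guarantee.
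\end{proof}

\section{Necessity of the Distributional Assumptions}\label{app:need}

\begin{proposition}
Consider one item and $n\ge2$ agents with private values in $[0,\infty)$. For each of the following classes, no fixed ex post IC and IR auction earns a constant fraction of $\OPT$ on the whole class:
\begin{enumerate}
\item independent regular distributions;
\item symmetric, conditionally regular distributions;
\item i.i.d.\ distributions.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an auction. Let $c\,\mathbf e_i$ be the profile where agent $i$ has value $c$ and all others have value zero. By IR, the others pay at most zero. By the payment identity, agent $i$ pays at most $\E[Q\one_{Q\le c}]$ for a random price $Q\in[0,\infty]$ that does not depend on $c$. By dominated convergence, the revenue at $c\,\mathbf e_i$ is $o(c)$ as $c\to\infty$.

For the first class, use the point mass at $c\,\mathbf e_1$. For the second, use $c\,\mathbf e_i$ with $i$ uniform; every conditional distribution is a point mass. In both cases $\OPT=c$. For the third, let each value be $c$ with probability $\varepsilon$ and zero otherwise. Then $\OPT\ge\varepsilon c$, while the auction earns at most $n\varepsilon\cdot o(c)+n^2\varepsilon^2c$. Let $c\to\infty$ and $\varepsilon\to0$.
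\end{proof}

\end{document}
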